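\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vcurl}{\mathbf{curl}}
\DeclareMathOperator{\coker}{coker}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Sess}{\sigma_{\mathrm{ess}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The 2D electromagnetic volume integral operator]
{The essential spectrum of the electromagnetic volume integral operator
in two dimensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

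\begin{abstract}
Costabel, Darrigrand and Sakly determined the essential spectrum of the
volume integral operator for the scattering of transverse electric waves by a
homogeneous cylinder with Lipschitz cross section. We give a short proof of
their theorem in its full generality. The operator preserves a chain of four
standard spaces of vector fields, and the essential spectrum can be read off
from the successive quotients. No boundary value problem is solved, and no
spectral information about boundary integral operators is needed. Combined
with a rotation by a right angle, the same chain yields the symmetry of the
essential spectrum of the double layer operator on every bounded Lipschitz
domain in the plane.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A time-harmonic electromagnetic wave that meets a penetrable body can be
computed from a volume integral equation (VIE) posed on the body alone. When
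the permittivity and the permeability jump at the surface, the integral
operator is not compact, and for some values of the material constants the
equation fails to be Fredholm. These values are described by the essential
spectrum of the operator.

For transverse electric (TE) waves and a cylinder whose cross section
$\Omega\subset\R^2$ is a bounded Lipschitz domain, the question was settled by
Costabel, Darrigrand and Sakly \cite{CDS}. Up to a compact term, the operator
is $\eta A_0+\nu B_0$, where $\eta,\nu\in\C$ are the electric and magnetic
contrasts. The main theorem of their paper \cite[Theorem~4.7]{CDS} states that
its essential spectrum in $\bH(\curl,\Omega)$ is
$\{\eta\}\cup\eta\Sigma\cup\{\nu\}$. Here $\Sigma$ is the essential spectrum
of $\frac12\Id+K$, and $K$ is the double layer operator on the boundary.

Their proof, the only one we know of, follows the method of
\cite{CDK,CDS12}. After an orthogonal splitting, the operator on
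divergence-free fields is factored as $ST$ and compared with a
boundary-domain system $TS$. This comparison says nothing about the spectral
point $0$. To decide that point, they import two further results: the Fredholm
property of $\frac12\Id+K$ on a Lipschitz boundary, and the Fredholm property
of the div--curl boundary value problem.

In this note we use quotient spaces instead. Two identities,
\eqref{E:curlM} and \eqref{E:Mgrad} below, show that the operator preserves
the chain
\[
 \nabla H^1_0(\Omega)\subset\nabla H^1(\Omega)\subset
 \bH(\curl0,\Omega)\subset\bH(\curl,\Omega),
\]
and that on the four successive quotients it is the scalar $\eta$, the
operator $\eta(\frac12\Id+K)$, an operator in finite dimension, and the scalar
$\nu$. The theorem then follows by linear algebra. The splitting, the
factorization, the boundary-domain system and the two imported results are all
dispensed with. We need only the classical fact that the third quotient has
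finite dimension, and we include its short proof. The whole argument is in
Subsections~\ref{SS:lemmas} and~\ref{SS:electric}, and it quotes no result
of~\cite{CDS}.

The two identities are not new. The first is noted in \cite{CDS} for $B_0$.
The second is the gradient of Green's formula, which is applied to scalar VIEs
in \cite{CoAc} and \cite[Section~4.2]{CDS}. For the electric operator $A_0$
alone, a decomposition of $L^2$ into invariant subspaces goes back to Friedman
and Pasciak \cite{FP}, in three dimensions. The link between $K$ and the action
of $A_0$ on harmonic gradients appears in \cite{KPS,PP}, and triangular forms
are used for the Maxwell differential operator in \cite{ABMW}. Our
contribution is to put $A_0$ and $B_0$ simultaneously in triangular form by
means of the chain above, so that no complementary subspace has to be
constructed.

A second result of \cite{CDS} is that $\Sess(K)$ is symmetric about the
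origin. It is proved there through two scalar transmission problems with
reciprocal coefficients. In Section~\ref{S:sym} we deduce it from the same
chain and the classical device of harmonic conjugation.

\section{The integral equation for the TE case}\label{S:VIE}

Throughout, $\Omega\subset\R^2$ is a bounded Lipschitz domain, not necessarily
simply connected, with boundary $\Gamma$ and outer normal $n$. Functions are
complex-valued, and $\chi_\Omega f$ is the extension of $f$ by zero. We write
$\curl\bE=\partial_1E_2-\partial_2E_1$ and
$\vcurl u=(\partial_2u,-\partial_1u)$, so that
\begin{equation}\label{E:vector}
 \curl\vcurl=-\Delta,\qquad \vcurl\curl-\nabla\Div=-\Delta .
\end{equation}
The space $\bH(\curl,\Omega)$ consists of the $\bE\in L^2(\Omega)^2$ with
$\curl\bE\in L^2(\Omega)$, and $\bH(\curl0,\Omega)$ of those with
$\curl\bE=0$.

A linear map in a vector space is called \emph{Fredholm} if its kernel and
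cokernel have finite dimension. For a bounded operator $L$ in a Banach space
this is the usual notion, because a range of finite codimension is closed. We
denote by $\Sess(L)$ the set of $\lambda\in\C$ for which $\lambda\Id-L$ is not
Fredholm.

\subsection{Potentials}
With $g_0(x)=-\frac1{2\pi}\log|x|$, the Newton potential and the double layer
potential are given for $x\in\Omega$ by
\begin{align*}
 \NN f(x)&=\int_\Omega g_0(x-y)f(y)\,dy,\\
 \DD h(x)&=\int_\Gamma\partial_{n(y)}g_0(x-y)\,h(y)\,ds(y).
\end{align*}
We use the following textbook facts, see \cite{CoLip,McLean}.
\begin{enumerate}
\item[(a)] $\NN:L^2(\Omega)\to H^2(\Omega)$ is bounded, and $-\Delta\NN=\Id$.
\item[(b)] $C^\infty(\overline\Omega)$ is dense in $H^1(\Omega)$. The trace
 $\gamma:H^1(\Omega)\to H^{1/2}(\Gamma)$ is bounded and surjective, with
 kernel $H^1_0(\Omega)$.
\item[(c)] $\DD:H^{1/2}(\Gamma)\to H^1(\Omega)$ is bounded, and
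 $\gamma\DD=-\frac12\Id+K$, where $K$ is the double layer operator in
 $H^{1/2}(\Gamma)$.
\end{enumerate}
We set
\[
 W=\tfrac12\Id+K,\qquad \Sigma=\Sess(W).
\]
In \cite{CDS}, $\Sigma$ is defined through the transposed operator
$\frac12\Id+K'$ in $H^{-1/2}(\Gamma)$. This gives the same set, since an
operator is Fredholm exactly when its transpose is.

\subsection{The volume integral operators}
Let $k>0$ be the wave number, and let $\epsilon_r\in\C$ and
$\mu_r\in\C\setminus\{0\}$ be the relative permittivity and permeability of the
obstacle. Put $\eta=1-\epsilon_r$ and $\nu=1-1/\mu_r$. Define $\NN_k$ like
$\NN$, with the kernel $g_k(x)=\frac i4H^{(1)}_0(k|x|)$. For an incident field
$\bE^0$, the VIE for the electric field in $\Omega$ is
\begin{equation}\label{E:VIE}
 \bE+\eta(\nabla\Div+k^2)\NN_k\bE-\nu\vcurl\NN_k\curl\bE=\bE^0 .
\end{equation}
Its principal part is $\Id-\eta A_0-\nu B_0$, where
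\[
 A_0=-\nabla\Div\NN,\qquad B_0=\vcurl\NN\curl .
\]
By (a) and $\curl\nabla=0$, both operators are bounded in $\bH(\curl,\Omega)$.
By (a) and \eqref{E:vector}, every $\bE\in L^2(\Omega)^2$ satisfies
\begin{equation}\label{E:I-A}
 \bE-A_0\bE=\vcurl\curl\NN\bE .
\end{equation}

\section{Analysis of the volume integral operator}\label{S:spec}

We name the spaces of the chain:
\begin{gather*}
 \bX_1=\nabla H^1_0(\Omega),\qquad \bX_2=\nabla H^1(\Omega),\\
 \bX_3=\bH(\curl0,\Omega),\qquad \bX_4=\bH(\curl,\Omega).
\end{gather*}

\subsection{Two classical lemmas}\label{SS:lemmas}

\begin{lemma}\label{L:chain}
Let a linear map $L:X\to X$ preserve the subspaces
$0=X_0\subset X_1\subset\dots\subset X_m=X$. Suppose that the maps induced on
the quotients $X_j/X_{j-1}$ are Fredholm, with one possible exception. Then
$L$ is Fredholm if and only if that remaining map is.
\end{lemma}

\begin{proof}
By induction it suffices to treat $m=2$. Let $L'$ and $L''$ be the maps induced
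on $X_1$ and $X/X_1$. The snake lemma gives the exact sequence
\[
 0\to\ker L'\to\ker L\to\ker L''\to\coker L'\to\coker L\to\coker L''\to0 .
\]
A term whose two neighbours have finite dimension has finite dimension. Hence
if two of the maps $L',L,L''$ are Fredholm, so is the third.
\end{proof}

\begin{lemma}\label{L:finite}
The quotient $\bX_3/\bX_2$ has finite dimension.
\end{lemma}

\begin{proof}
By (b), a field $\bE\in\bX_3$ has a tangential trace
$\tau\bE\in H^{-1/2}(\Gamma)$, defined by
$\langle\tau\bE,\gamma v\rangle=-\int_\Omega\bE\cdot\vcurl v\,dx$ for
$v\in H^1(\Omega)$. The trace $\tau\nabla u$ is the arc length derivative
$\partial_t\gamma u$, for smooth $u$ by Stokes' formula and for
$u\in H^1(\Omega)$ by density.

The boundary consists of finitely many closed curves. It is therefore enough to
show that $\bE\in\bX_2$ when $\tau\bE$ has mean zero on each of them.
Integrating the Fourier series of $\tau\bE$ on each curve, we then find
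$h\in H^{1/2}(\Gamma)$ with $\partial_th=\tau\bE$. Take $u\in H^1(\Omega)$ with
$\gamma u=h$ and put $\bF=\bE-\nabla u$. Then $\tau\bF=0$, which means that
$\curl(\chi_\Omega\bF)=0$ in $\R^2$. Thus $\curl\NN\bF=0$, and \eqref{E:I-A}
gives $\bF=A_0\bF\in\bX_2$. Hence $\bE\in\bX_2$.
\end{proof}

\subsection{The electromagnetic operator}\label{SS:electric}
Let $\eta,\nu\in\C$ be arbitrary and let $M=\eta A_0+\nu B_0$. We compute
$\curl M$ and $M\nabla$.

By (a) and \eqref{E:vector}, $\curl\vcurl\NN=\Id$. So $\curl$ maps $\bX_4$ onto
$L^2(\Omega)$, and
\begin{equation}\label{E:curlM}
 \curl M\bE=\nu\curl\bE\qquad(\bE\in\bX_4).
\end{equation}
For $u\in C^\infty(\overline\Omega)$ and $x\in\Omega$, Green's formula reads
\[
 -\Div\NN\nabla u\,(x)=\int_\Omega\nabla_y\,g_0(x-y)\cdot\nabla u(y)\,dy
 =u(x)+\DD\gamma u(x).
\]
By density, $-\Div\NN\nabla u=u+\DD\gamma u$ for all $u\in H^1(\Omega)$. Since
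$B_0\nabla u=0$, we obtain, using (c),
\begin{equation}\label{E:Mgrad}
 M\nabla u=\eta\nabla(u+\DD\gamma u),\quad\text{where}\quad
 \gamma(u+\DD\gamma u)=W\gamma u .
\end{equation}
Taking $u=1$ in Green's formula shows that $W1=0$. Thus $W$ acts on
$H^{1/2}(\Gamma)/\C$, the traces modulo constants.

According to \eqref{E:Mgrad}, $M$ preserves $\bX_1$ and $\bX_2$, and according
to \eqref{E:curlM} it preserves $\bX_3$. The same two formulas give the induced
maps. In the following table, the second isomorphism comes from (b), and the
third row is Lemma~\ref{L:finite}.
\begin{equation}\label{E:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
 \text{quotient}&\text{description}&\text{action of }M\\ \hline
 \bX_1&\cong H^1_0(\Omega)\ \text{ by }\nabla u\mapsto u&\eta\Id\\
 \bX_2/\bX_1&\cong H^{1/2}(\Gamma)/\C\ \text{ by }\nabla u\mapsto\gamma u
   &\eta W\\
 \bX_3/\bX_2&\text{finite-dimensional}&\text{not needed}\\
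 \bX_4/\bX_3&\cong L^2(\Omega)\ \text{ by }\bE\mapsto\curl\bE&\nu\Id
\end{array}
\end{equation}

The kernel of $\eta\Id-M$ contains $\bX_1$, which has infinite dimension. The
range of $\nu\Id-M$ lies in $\bX_3$, which has infinite codimension. Hence
$\eta$ and $\nu$ belong to $\Sess(M)$.

For any other $\lambda\in\C$, the map $\lambda\Id-M$ is bijective on the first
and fourth quotients, and it is Fredholm on the third. By Lemma~\ref{L:chain},
it is Fredholm in $\bX_4$ if and only if $\lambda\Id-\eta W$ is Fredholm in
$H^{1/2}(\Gamma)/\C$. By the same lemma, applied to
$0\subset\C\subset H^{1/2}(\Gamma)$, this holds if and only if
$\lambda\Id-\eta W$ is Fredholm in $H^{1/2}(\Gamma)$, that is,
$\lambda\notin\eta\Sigma$. This completes the proof of the theorem of Costabel,
Darrigrand and Sakly.

\begin{theorem}\label{T:main}
For every bounded Lipschitz domain $\Omega\subset\R^2$ and all
$\eta,\nu\in\C$, the operator $\eta A_0+\nu B_0$ in $\bH(\curl,\Omega)$
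satisfies
\[
 \Sess(\eta A_0+\nu B_0)=\{\eta\}\cup\eta\Sigma\cup\{\nu\}.
\]
\end{theorem}

\subsection{The scattering problem}
The criterion \cite[Corollary~4.8]{CDS} for the VIE follows by the usual
perturbation argument. It does not involve the value of $\mu_r$.

\begin{corollary}\label{C:VIE}
Let $\epsilon_r\in\C$ and $\mu_r\in\C\setminus\{0\}$. The operator in
\eqref{E:VIE} is Fredholm in $\bH(\curl,\Omega)$ exactly when
\[
 \epsilon_r\ne0\qquad\text{and}\qquad
 (1-\epsilon_r)\sigma\ne1\ \text{ for all }\sigma\in\Sigma .
\]
For smooth $\Gamma$ this means $\epsilon_r\notin\{0,-1\}$.
\end{corollary}

\begin{proof}
For $f\in L^2(\Omega)$, the function $w=(g_k-g_0)*(\chi_\Omega f)$ satisfies
$-\Delta w=k^2g_k*(\chi_\Omega f)\in H^2_{\mathrm{loc}}(\R^2)$. By interior
regularity, $\NN_k-\NN$ is bounded from $L^2(\Omega)$ to $H^4(\Omega)$. So the
operator in \eqref{E:VIE} differs from $\Id-M$ by a bounded map from $\bX_4$ to
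$H^2(\Omega)^2$, which is compact in $\bX_4$ by Rellich's theorem. It is thus
Fredholm if and only if $1\notin\{\eta\}\cup\eta\Sigma\cup\{\nu\}$. Here
$\eta=1-\epsilon_r$, and $\nu=1-1/\mu_r$ is never $1$. On a smooth boundary $K$
is compact, so that $\Sigma=\{\frac12\}$.
\end{proof}

\section{Symmetry of the essential spectrum}\label{S:sym}

Harmonic conjugation is the classical reason why the eigenvalues of $K$ in
$(-\frac12,\frac12)$ occur in opposite pairs \cite{Schiffer,KPS}. For a
connected Lipschitz boundary, the idea was extended to the whole spectrum in
\cite{PP,HKL}. Applied to the two middle rows of \eqref{E:table}, it gives
\cite[Theorem~5.1]{CDS}, where the boundary need not be connected.

\begin{theorem}\label{T:sym}
For every bounded Lipschitz domain $\Omega\subset\R^2$ we have
$\Sigma=1-\Sigma$. Equivalently, $\Sess(K)=\Sess(-K)$ in $H^{1/2}(\Gamma)$.
\end{theorem}

\begin{proof}
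Let $\bY=\{\bE\in L^2(\Omega)^2\mid\curl\bE=0,\ \Div\bE=0\}$. This is the $L^2$
orthogonal complement in $\bX_3$ of the subspace $\bX_1$, which is closed by
Poincar\'e's inequality. Since $\curl A_0=0$, and $\Div A_0=\Div$ by
\eqref{E:I-A}, the operator $A_0$ preserves $\bY$. Its restriction $A_0|_{\bY}$
is therefore similar to the map that it induces on $\bX_3/\bX_1$. Now
Lemma~\ref{L:chain} and the two middle rows of \eqref{E:table}, with $\eta=1$
and $\nu=0$, give
\[
 \Sess(A_0|_{\bY})=\Sigma .
\]
The rotation $J\bE=(E_2,-E_1)$ commutes with $\NN$ and satisfies
\[
 J^{-1}=-J,\qquad J\nabla=\vcurl,\qquad \Div J=\curl,\qquad \curl J=-\Div .
\]
So $J$ maps $\bY$ onto itself, and by \eqref{E:I-A}
\[
 J^{-1}A_0J=J\nabla\Div J\NN=\vcurl\curl\NN=\Id-A_0 .
\]
Thus $A_0|_{\bY}$ is similar to $\Id-A_0|_{\bY}$, and $\Sigma=1-\Sigma$.
\end{proof}

\end{document}
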